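\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\ra}{\rightarrow}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\und}{\underline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of coherence for invertible objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dugger's coherence theorem for invertible
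objects in a symmetric monoidal category. After words are padded with
cancelling pairs of letters, every formal composite becomes a permutation,
and Mac~Lane's theorem applies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equivariant and motivic homotopy groups are indexed by tensor products of
several invertible spheres. To multiply two homotopy classes one has to
reorder these spheres and cancel some of them against their inverses, and the
answer can depend on how this is done. Dugger \cite{D} showed that the
dependence is controlled by one parity for each sphere. His proof uses the
Kelly--Laplaza coherence theorem together with some topology of plane curves.
The purpose of this paper is to derive the full result from Mac~Lane's
classical coherence theorems by a short direct argument.

\subsection{The setting}
Let $(\cC,\tens,S)$ be a symmetric monoidal category with twist maps
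$t_{A,B}\colon A\tens B\ra B\tens A$. An \dfn{inverse} for an object $X$ is
an object $Y$ together with an isomorphism $\alpha\colon S\ra Y\tens X$, and
$X$ is \dfn{invertible} if it has an inverse. In that case $X\tens Y\iso S$
as well, so $(-)\tens X$ and $(-)\tens Y$ are mutually inverse equivalences.
In particular they are fully faithful. Hence there is a unique map
$\ha\colon X\tens Y\ra S$ satisfying
\begin{equation}\label{eq:hat}
\ha\tens \id_X=\id_X\tens\,\alpha^{-1}
\end{equation}
(with associativity and unit isomorphisms understood), and $\ha$ is an
isomorphism.

A \dfn{scalar} is a map $\lambda\colon S\ra S$. For $h\colon A\ra B$, write
$\lambda\cdot h\colon A\ra B$ for $\lambda\tens h$ conjugated by the unit
isomorphisms. Full faithfulness also gives a unique scalar $\tau_X$ such that
\begin{equation}\label{eq:tau}
t_{X,X}=\tau_X\cdot\id_{X\tens X}.
\end{equation}

Now fix invertible objects $X_1,\ldots,X_n$ with inverses $(Y_i,\alpha_i)$,
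and put $\tau_i=\tau_{X_i}$. Introduce formal \dfn{letters} $x_i$ and $y_i$,
both said to have \dfn{index} $i$. A \dfn{word} is a bracketed tensor product
of letters and copies of the symbol $S$. A \dfn{move} between words is one of
the following formal maps or its inverse, possibly tensored with identities:
\begin{enumerate}[(i)]
\item an associativity or unit isomorphism;
\item a twist $t_{z,z'}\colon z\tens z'\ra z'\tens z$ of two letters;
\item $\alpha_i\colon S\ra y_i\tens x_i$ or $\ha_i\colon x_i\tens y_i\ra S$.
\end{enumerate}
We identify $t_{z,z'}^{-1}$ with $t_{z',z}$. A twist is a \dfn{self-twist} of
index $i$ if both of its letters have index $i$.

A \dfn{formal composite} $f\colon w\ra w'$ is a finite sequence of moves
leading from $w$ to $w'$. Substituting $X_i$ for $x_i$ and $Y_i$ for $y_i$
and composing gives an isomorphism $f(\cC)$, the \dfn{value} of $f$. The
\dfn{$i$-parity} $p_i(f)$ is the number of self-twists of index $i$ in $f$,
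taken modulo $2$.

\subsection{Coherence results}
Here is the statement we will prove.

\begin{thm}[Coherence with self-twists]\label{th:main}
One has $\tau_i^2=\id_S$ for each $i$, and any two formal composites
$f,g\colon w\ra w'$ satisfy
\[
f(\cC)=\Bigl(\prod_{i=1}^n\tau_i^{\,p_i(f)+p_i(g)}\Bigr)\cdot g(\cC).
\]
In particular, $f(\cC)=g(\cC)$ whenever $p_i(f)=p_i(g)$ for all $i$.
\end{thm}

The \dfn{degree} of a word is the vector $a\in\Z^n$ in which $a_i$ is the
number of $x_i$'s minus the number of $y_i$'s. Moves preserve the degree. Put
$\und{x}^a=x_1^{a_1}\tens\cdots\tens x_n^{a_n}$, where $x_i^0=S$, a negative
power $x_i^{-k}$ means $y_i^k$, and products are bracketed from the right.

\begin{cor}[Coherence without self-twists]\label{co:main}
For every word $w$ of degree $a$ there is a formal composite
$w\ra\und{x}^a$ with no self-twists. All such composites have the same value.
\end{cor}

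These statements contain Theorems 1.14 and 1.13 of \cite{D}, respectively.
The case $n=1$ of Theorem~\ref{th:main} contains Theorems 1.6 and 1.10 of
that paper, so all four parts of its main result are covered.

The obstacle to applying Mac~Lane's theorem is that a formal composite has no
underlying permutation, since letters appear and disappear along the way. We
remove this obstacle by keeping a supply of spare pairs $y_ix_i$ at the right
end of the word. Instead of creating a pair we fetch it from the supply, and
instead of cancelling a pair we send it back. This changes no parity, because
a travelling pair crosses every letter in its path twice. The whole composite
is thereby turned into a permutation of a fixed collection of letters.

\subsection{Some background}
Coherence for invertible objects in the absence of a symmetry goes back to
Ulbrich \cite{U} and Laplaza \cite{L}. The statements above and the notion of
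$i$-parity are due to Dugger. He represents formal composites by plane curves
using the Kelly--Laplaza description of free compact closed categories
\cite{KL}, and then compares the numbers of crossings, critical points and
components by means of Reidemeister moves.

Gurski and Johnson \cite{GJ} recently gave a proof that is independent of
\cite{KL}. They use $2$-monadic flexibility and the Lack model structure to
compare the free permutative category on an invertible object with a skeletal
model, the ``super integers''. They then pass to several objects through an
equivalence between coproducts and products of permutative categories. The
comparison with the super integers had been folklore; see
\cite[Proposition 3.1]{JO} and the other references in the introduction to
\cite{GJ}. It is essentially a reformulation of the case $n=1$.

The proof below uses none of these results. It needs no free category, no
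skeletal model and no topology, and it treats all $n$ at once. Several of its
ingredients are old. The identities in Lemma~\ref{le:inv} are known
(see \cite[Sections 4 and 5]{D}, and compare the calculations in \cite{GJ});
we verify them directly. The observation that even permutations act trivially
on powers of an invertible object, which underlies Lemma~\ref{le:rearrange},
appears in Voevodsky's \cite{V} and is also used in \cite{D}. Absorbing
$\tau_i$ into the twist is the familiar device of correcting a symmetry by a
Koszul sign. Finally, padding by pairs is modelled on the maps
$(A,B)\ra(A\oplus C,B\oplus C)$ in Quillen's $S^{-1}S$ construction \cite{G}.
The contribution here is to show that such padding reduces Dugger's theorem
to Mac~Lane's.

\subsection{Organization of the paper}
Section~\ref{se:maclane} states the two theorems of Mac~Lane that we assume.
Section~\ref{se:inv} contains two small calculations with an invertible
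object. The proof of coherence is in Section~\ref{se:coherence}, and
Section~\ref{se:examples} gives some examples.

\section{Review of Mac~Lane's theorems}\label{se:maclane}

This section lists the results that we quote, reduces the problem to the
strict case, and fixes notation.

\medskip

\begin{thm}[Mac~Lane]\label{th:maclane}\mbox{}\par
\begin{enumerate}[(a)]
\item Every symmetric monoidal category admits a strong symmetric monoidal
equivalence to a strict one, that is, one whose associativity and unit
isomorphisms are identities.
\item In a strict symmetric monoidal category, a map out of
$A_1\tens\cdots\tens A_m$ obtained by successively twisting adjacent factors
depends only on the resulting permutation of $\{1,\ldots,m\}$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem XI.3.1]{M}, with the symmetry transported along the
equivalence. Part (b) is \cite[Theorem XI.1.1]{M}.

Let $F\colon\cC\ra\cC'$ be an equivalence as in (a). The structure
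isomorphisms of $F$ make $FY_i$ into an inverse for $FX_i$. They identify the
images of $\ha_i$ and $\tau_i$ with the corresponding maps for $FX_i$, since
equations \eqref{eq:hat} and \eqref{eq:tau} are preserved. They therefore
identify $F(f(\cC))$ with $f(\cC')$ for every move $f$, and so for every
formal composite. As $F$ is faithful, it suffices to prove
Theorem~\ref{th:main} in $\cC'$.

Until that theorem is proved we thus assume that $\cC$ is strict. We omit
moves of type (i) and regard words as strings of letters. Juxtaposition
denotes the tensor product, an object stands for its own identity map, and
composition is always written $\circ$. Recall that $t_{A,S}=\id_A$ and
$t_{A,BC}=(B\,t_{A,C})\circ(t_{A,B}\,C)$. For any $h\colon S\ra B$,
naturality of the twist gives
\begin{equation}\label{eq:slide}
t_{A,B}\circ(A\,h)=h\,A.
\end{equation}
In particular $A\lambda=\lambda A$ for a scalar $\lambda$. This and the
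functoriality of $\tens$ show that scalars can be pulled out of composites
and tensor products:
\[
(\lambda\cdot h')\circ h=\lambda\cdot(h'\circ h)=h'\circ(\lambda\cdot h),
\qquad A(\lambda\cdot h)B=\lambda\cdot(AhB).
\]
Functoriality also gives $\lambda\circ\mu=\lambda\mu=\mu\circ\lambda$ for any
two scalars.

\section{Invertible objects}\label{se:inv}

In this section we show that an object and its inverse have the same scalar
$\tau$, and we express $\ha$ in terms of $\alpha$.

\medskip

\begin{lemma}\label{le:inv}
Let $X$ be an object with inverse $(Y,\alpha)$. Then
\begin{enumerate}[(a)]
\item $\tau_X^2=\id_S$ and $\tau_Y=\tau_X$;
\item $\ha=\tau_X\cdot(\alpha^{-1}\circ t_{X,Y})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use throughout that $(-)\tens X$ and $(-)\tens Y$ are faithful. The
equation $t_{X,X}\circ t_{X,X}=\id$ gives $\tau_X^2=\id_S$. Since $YX\iso S$
and $t_{S,S}=\id$, naturality shows that $t_{YX,YX}=\id$. On the other hand,
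\[
t_{YX,YX}=(Y\,t_{Y,X}\,X)\circ(t_{Y,Y}\,t_{X,X})\circ(Y\,t_{X,Y}\,X)
=\tau_Y\tau_X\cdot\id.
\]
So $\tau_Y\tau_X=\id_S$, which proves (a). For (b), apply \eqref{eq:hat},
\eqref{eq:slide} and \eqref{eq:tau} in turn:
\begin{align*}
\ha X=X\alpha^{-1}&=(\alpha^{-1}X)\circ t_{X,YX}\\
&=(\alpha^{-1}X)\circ(Y\,t_{X,X})\circ(t_{X,Y}\,X)
=\tau_X\cdot(\alpha^{-1}\circ t_{X,Y})X.
\end{align*}
Now cancel the factor $X$.
\end{proof}

\begin{remark}
Part (b) says that $\tau_X=\ha\circ t_{Y,X}\circ\alpha$, which is the trace
of $\id_X$. Thus $\tau_X$ is the ``basic commuter'' of \cite{D}, and (a)
recovers the identity $\tr(\id_X)^2=\id_S$.
\end{remark}

\section{Coherence by padding}\label{se:coherence}

We first prove Theorem~\ref{th:main} for composites of twists, and then reduce
the general case to that one.

\medskip

Define the \dfn{signed value} of a formal composite $f$ to be
\[
\tau_1^{\,p_1(f)}\cdots\tau_n^{\,p_n(f)}\cdot f(\cC).
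\]
This makes sense because $\tau_i^2=\id_S$. Signed values respect composition,
inversion, and tensoring with identities. For formal composites
$f,g\colon w\ra w'$, write $f\equiv g$ if their signed values agree. The
formula in Theorem~\ref{th:main} says exactly that $f\equiv g$ always holds.
By \eqref{eq:tau} and Lemma~\ref{le:inv} we already know that
\begin{equation}\label{eq:basic}
t_{z,z}\equiv\id\quad\text{for every letter $z$},
\qquad\qquad
\ha_i\equiv\alpha_i^{-1}\circ t_{x_i,y_i}.
\end{equation}

Call a formal composite a \dfn{rearrangement} if all of its moves are twists.

\begin{lemma}\label{le:rearrange}
Any two rearrangements $s,s'\colon u\ra v$ satisfy $s\equiv s'$.
\end{lemma}

\begin{proof}
A twist reverses the order of exactly one pair of occurrences of letters. So
the $i$-parity of a rearrangement is the number, modulo $2$, of pairs of
occurrences of index $i$ whose order is reversed by its permutation. Together
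with Theorem~\ref{th:maclane}(b), this shows that the signed value of a
rearrangement of a given word depends only on its permutation.

Choose a rearrangement $h\colon v\ra m$ such that in $m$ the copies of each
letter form a single block. The permutation of
$\ell=h\circ s'\circ s^{-1}\circ h^{-1}\colon m\ra m$ preserves each block, so
it is also the permutation of a composite of moves $t_{z,z}$. Hence
$\ell\equiv\id$ by \eqref{eq:basic}, and so $s\equiv s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f,g\colon w\ra w'$ be formal composites. By \eqref{eq:basic} we may
assume that neither involves any $\ha_i^{\pm1}$. Choose $N$ so large that
each word visited by $f$ or $g$ has at most $N$ copies of each $x_i$. For such
a word $u$, put
\[
\bar u=u\,(y_1x_1)^{k_1}\cdots(y_nx_n)^{k_n},
\]
where the $k_i\geq0$ are chosen so that $\bar u$ has exactly $N$ copies of
each $x_i$. Let $j_u\colon u\ra\bar u$ be the formal composite that appends
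these pairs one at a time, using the maps $\alpha_i$.

We claim that for each move $e\colon u\ra v$ in $f$ or $g$ there is a
rearrangement $\bar e$ making the following square commute up to $\equiv$:
\[
\xymatrix{
u\ar[r]^{e}\ar[d]_{j_u} & v\ar[d]^{j_v}\\
\bar u\ar[r]^{\bar e} & \bar v.
}
\]
If $e$ is a twist then $u$ and $v$ receive the same padding, and we take
$\bar e=e\tens\id$.

Suppose that $e=u'\alpha_iu''$, so that $u=u'u''$ and $v=u'y_ix_iu''$. Then
$u$ receives one more pair $y_ix_i$ than $v$ does. Write the padding of $u$
as $Py_ix_iQ$ and that of $v$ as $PQ$, and put $r=u''P$. Thus
\[
\bar u=u'\,r\,y_ix_i\,Q,\qquad \bar v=u'\,y_ix_i\,r\,Q.
\]
If $c\colon u\ra uPQ=u'rQ$ appends the pairs in $PQ$, functoriality of
$\tens$ gives
\[
j_u\equiv(u'\,r\,\alpha_i\,Q)\circ c,\qquad
j_v\circ e\equiv(u'\,\alpha_i\,r\,Q)\circ c.
\]
Let $s\colon r\,y_ix_i\ra y_ix_i\,r$ be the rearrangement that moves first
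$y_i$ and then $x_i$ leftward across $r$. Its value is the twist of $r$ past
$y_ix_i$. All its parities vanish, because each letter of $r$ is crossed once
by $y_i$ and once by $x_i$. So \eqref{eq:slide} gives
$s\circ(r\alpha_i)\equiv\alpha_ir$, and we can take $\bar e=u'sQ$.

Finally, if $e=u'\alpha_i^{-1}u''$ then we take the square just constructed
for $e^{-1}$ and invert its horizontal arrows. This proves the claim.

Pasting the squares together gives rearrangements
$\bar f,\bar g\colon\bar w\ra\bar w'$. By Lemma~\ref{le:rearrange},
\[
j_{w'}\circ f\equiv\bar f\circ j_w\equiv\bar g\circ j_w\equiv j_{w'}\circ g.
\]
The signed value of $j_{w'}$ is an isomorphism, and therefore $f\equiv g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
Use moves of type (i) wherever they are needed. First sort the letters of $w$
by index, twisting only letters of different indices. As long as the block of
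index $i$ contains both $x_i$ and $y_i$, it contains an adjacent pair
$x_iy_i$ or $y_ix_i$, which we cancel by $\ha_i$ or $\alpha_i^{-1}$. The
process ends at $\und{x}^a$. Uniqueness follows from Theorem~\ref{th:main},
since all parities are zero.
\end{proof}

\begin{remark}
Read literally, the list of permitted maps in \cite[Theorem 1.13]{D} omits
the twists $t_{y_j,y_i}$ with $i\neq j$. Existence holds for that shorter
list too, since in the sorting step each such twist can be replaced by
\[
y_jy_i\xrightarrow{\ \alpha_i\ }y_ix_iy_jy_i
\xrightarrow{\ t_{x_i,y_j}\ }y_iy_jx_iy_i
\xrightarrow{\ \ha_i\ }y_iy_j.
\]
\end{remark}

\section{Examples and applications}\label{se:examples}

We finish by running the proof in a small case, checking that the parity
hypothesis is sharp, and recovering the rules for multi-graded products.

\medskip

\begin{ex}
The second triangle identity $(Y\ha)\circ(\alpha Y)=\id_Y$ was never used
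above, so it is a consequence of the theorem. To see how it arises, eliminate
$\ha$ to get $y\ra yxy\ra yyx\ra y$, and pad with $N=1$. Marking the spare
copy of $y$ with a prime, we obtain the rearrangement
\[
y\,y'x\longrightarrow y'x\,y\longrightarrow y'\,y\,x.
\]
Its permutation interchanges the two adjacent $y$'s, so its signed value is
the identity.
\end{ex}

\begin{ex}
Let $\cC$ be the category of graded rational vector spaces with the Koszul
twist. Fix $i$, let $X_i$ be a line in degree $1$, and let $X_j=S$ for
$j\neq i$. Then $\tau_i=-1$ and $\tau_j=1$, so
$f(\cC)=(-1)^{p_i(f)+p_i(g)}g(\cC)$. Consequently two formal composites
$w\ra w'$ agree for all choices of category and invertible objects if and
only if all their parities agree. Compare \cite[Theorem 1.1]{GJ}.
\end{ex}

\begin{ex}
Let $\und{X}^a$ be the object of $\cC$ given by $\und{x}^a$.
Corollary~\ref{co:main} provides isomorphisms
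$\phi_{a,b}\colon\und{X}^a\tens\und{X}^b\ra\und{X}^{a+b}$. Suppressing
associativity maps, we have
\begin{align*}
\phi_{a+b,c}\circ(\phi_{a,b}\tens\id)&=\phi_{a,b+c}\circ(\id\tens\,\phi_{b,c}),\\
\phi_{b,a}\circ t_{\und{X}^a,\und{X}^b}&=
\tau_1^{a_1b_1}\cdots\tau_n^{a_nb_n}\cdot\phi_{a,b}.
\end{align*}
Both follow from Theorem~\ref{th:main}. The first involves no self-twists,
and in the second, moving $\und{x}^a$ past $\und{x}^b$ one letter at a time
takes $|a_ib_i|$ self-twists of index $i$. These are the identities behind
the associativity and skew-commutativity of the multi-graded homotopy ring in
\cite[Proposition 1.2]{D}.
\end{ex}

\begin{thebibliography}{KL}

\bibitem[D]{D} D. Dugger, \emph{Coherence for invertible objects and
multigraded homotopy rings}, Algebr. Geom. Topol. \textbf{14} (2014),
1055--1106. Numbered references are to the preprint arXiv:1302.1465.

\bibitem[G]{G} D. Grayson, \emph{Higher algebraic $K$-theory: II (after
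Daniel Quillen)}, in Algebraic $K$-theory (Evanston, 1976), Lecture Notes in
Math. \textbf{551}, Springer, 1976, 217--240.

\bibitem[GJ]{GJ} N. Gurski and N. Johnson, \emph{Invertibility and parity in
symmetric monoidal categories}, preprint, 2026, arXiv:2604.15142.

\bibitem[JO]{JO} N. Johnson and A. M. Osorno, \emph{Modeling stable
one-types}, Theory Appl. Categ. \textbf{26} (2012), 520--537.

\bibitem[KL]{KL} G. M. Kelly and M. L. Laplaza, \emph{Coherence for compact
closed categories}, J. Pure Appl. Algebra \textbf{19} (1980), 193--213.

\bibitem[L]{L} M. L. Laplaza, \emph{Coherence for categories with group
structure: an alternative approach}, J. Algebra \textbf{84} (1983), 305--323.

\bibitem[M]{M} S. Mac~Lane, \emph{Categories for the working mathematician},
second edition, Graduate Texts in Math. \textbf{5}, Springer, 1998.

\bibitem[U]{U} K.-H. Ulbrich, \emph{Koh\"arenz in Kategorien mit
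Gruppenstruktur}, J. Algebra \textbf{72} (1981), 279--295.

\bibitem[V]{V} V. Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory},
Proceedings of the International Congress of Mathematicians (Berlin, 1998),
Doc. Math., Extra Vol. I (1998), 579--604.

\end{thebibliography}

\end{document}
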